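\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A short proof of the integrable bound for rough PDEs]{A short proof of the integrable bound for semilinear rough partial differential equations with linear diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

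\begin{abstract}
We give a short proof of the moment bounds of Blessing Neam\c{t}u and Ghani Varzaneh for parabolic equations with a linear diffusion coefficient and a Gaussian rough path of regularity $\gamma\in(1/4,1/2)$. It consists of Young's inequality in suitably rescaled norms, a geometric series and Borell's inequality. The proof also yields a larger tail exponent, which is optimal for Brownian motion. Two points of the original statement are corrected, and examples show that both corrections are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the mild solutions of
\begin{align}\label{eq:main}
\begin{cases}
\dd y_t=[A(t)y_t+F(t,y_t)]\,\dd t+G(t,y_t)\circ\dd\X_t,\qquad t\in[0,T],\\
y_0\in E_\alpha,
\end{cases}
\end{align}
on a scale of Banach spaces $(E_\beta)_{\beta\in\R}$. The noise $\X$ is a Gaussian rough path of regularity $\gamma\in(1/4,1/2)$ whose Cameron--Martin paths have regularity $\gamma'>1-\gamma$. The coefficient $G$ is linear and lowers the spatial regularity by $\sigma\in[0,\gamma)$.

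Our aim is a simple proof of the main result of Blessing Neam\c{t}u and Ghani Varzaneh \cite[Theorem 4.17]{BGV25}. It concerns
\[
S_\rho:=\sup_{|y_0|_{E_\alpha}\le\rho}\ \sup_{t\in[0,T]}|y_t|_{E_\alpha},
\]
and consists of a tail estimate with exponent $2(\gamma'-p)$, where $\frac{\sigma+3\gamma}{4}<p<\gamma$, and of the finiteness of all moments of $S_\rho$ when this exponent can be chosen larger than one. It extended the bounds of \cite{GVR25,BGS25}, which were obtained for $\gamma>1/3$ and bounded $G$. We prove in Theorem~\ref{thm:main} that
\begin{align}\label{eq:tail}
\mu\{\log S_\rho>n\}\le M_1\exp\big(-M_2\,n^{2(\gamma'-\sigma)}\big),\qquad n\in\N,
\end{align}
so that all moments are finite as soon as $2(\gamma'-\sigma)>1$. Since $\sigma<p$, this covers and improves the exponents of \cite{BGV25} for every admissible $p$.

Two points of the statement printed in \cite{BGV25} have to be corrected. First, the tail estimate is written there for $S_\rho$ in place of $\log S_\rho$. In that form it fails already for a geometric Brownian motion, see Remark~\ref{rem:sharp}; the logarithmic form is the one to which the argument of \cite{BGV25} leads. Second, $G$ is required there to act on $E_{\alpha-j\gamma}$ for $0\le j<N:=\lfloor1/\gamma\rfloor$, whereas the range has to be $0\le j\le N$, as in \cite{GVR25,BGS25}. The case $j=N$ is used in \cite[Lemma 3.3]{BGV25} to define the rough integral in \eqref{eq:main}, and Remark~\ref{rem:range} shows that the moment bound is false without it. Like the original theorem, ours is an a priori estimate for given solutions, and we do not discuss their construction.

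The proof in \cite{BGV25} follows the semigroup approach of \cite{GT10,GH19,GHN21}, in which the singularity of the evolution family is handled inside the sewing lemma. For this purpose the weighted control functions of \cite{GVR25} are carried through two spaces of controlled paths, a new sewing lemma, the estimates of all remainders and the translation of rough paths. We avoid these steps by treating the roughness and the singularity separately. On an interval of length $\tau$ we estimate the rough convolution only in a weak norm, in which the evolution family is bounded, so that Young's classical argument \cite{You36} applies with the ordinary variation of $\X$. The weak norm is scaled so that evolving for a further time $\tau$ leads back to $E_\alpha$ at no cost. The estimate in $E_\alpha$ is then a geometric series over intervals that shrink towards the final time.

Several ingredients are known. The expansion of the solution goes back to Davie \cite{Dav08}. The use of a smoothing operator to close the remainder estimate (step two of Proposition~\ref{prop:scale}) is due to Bailleul and Gubinelli \cite{BG17}; see also \cite{DGHT19} and, for expansions of any order, \cite{NV26}. The rescaled norms are variants of Peetre's $K$-functional. The combination of translated rough paths with Borell's inequality comes from Friz and Oberhauser \cite{FO10} and from Cass, Litterer and Lyons \cite{CLL13}, who proved the finite-dimensional counterpart of \eqref{eq:tail}.

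Section~\ref{sec:prelim} fixes the setting and introduces the rescaled norms. Section~\ref{sec:sol} contains the deterministic estimate, for which no external result is needed. Section~\ref{sec:gauss} derives \eqref{eq:tail} with the help of three classical facts about the noise. The partition of $[0,T]$ used there depends only on the Cameron--Martin shift, so neither the greedy points of $\X$ nor a support theorem are required.

\section{Rough paths and rescaled norms}\label{sec:prelim}

\subsection{Parabolic evolution families}
We fix $T>0$, $\alpha\in\R$, $\gamma\in(\frac14,\frac12)\setminus\{\frac13\}$ and $0\le\sigma<p<\gamma$. With $N:=\lfloor1/\gamma\rfloor$ and $\kappa:=(N+1)\gamma$ we have $N\gamma<1<\kappa$. The norm of $E_\beta$ is written $|\cdot|_\beta$, and $E_{\beta'}\hookrightarrow E_\beta$ for $\beta<\beta'$.

The operators $A(t)$ enter only through their strongly continuous evolution family $(U_{t,s})_{0\le s\le t\le T}$. It satisfies $U_{t,t}=\Id$, $U_{t,u}U_{u,s}=U_{t,s}$ and, for $s<t$ and $\alpha-\kappa\le\beta\le\beta+\theta\le\alpha$,
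\begin{align}\label{eq:U}
\begin{split}
|U_{t,s}x|_{\beta+\theta}&\lesssim(t-s)^{-\theta}|x|_\beta,\\
|(U_{t,s}-\Id)x|_\beta&\lesssim(t-s)^{\theta}|x|_{\beta+\theta}\qquad\text{if }\theta\le1.
\end{split}
\end{align}
These are the standing estimates of the Kato--Tanabe setting of \cite[Section 2.1]{BGV25}.

\subsection{Notations}
\begin{enumerate}
\item Constants hidden in $\lesssim$ depend on the fixed parameters and on the constants in the assumptions. They never depend on the rough path, the solution, the time interval or the scale $\tau$ introduced below.
\item A \emph{control} is a finite function $\varpi(s,t)\ge0$ with $\varpi(s,u)+\varpi(u,t)\le\varpi(s,t)$ for $s\le u\le t$. It need not be continuous.
\item For a function $f_{u,v}\ge0$ and $0\le\theta<\beta$ we put
\[
W_{f,\beta,\theta}(s,t):=\sup_{\pi}\sum_{[u,v]\in\pi}\Big(\frac{f_{u,v}}{(v-u)^\theta}\Big)^{\frac1{\beta-\theta}},
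\qquad [f]_{\beta,[s,t]}:=W_{f,\beta,0}(s,t)^\beta,
\]
where $\pi$ runs through the partitions of $[s,t]$. If $W_{f,\beta,\theta}$ is finite, it is a control. The quantity $[f]_{\beta,[s,t]}$ is the usual $1/\beta$-variation, and H\"older's inequality gives
\begin{align}\label{eq:holder}
[f]_{\beta,[s,t]}\le(t-s)^\theta\,W_{f,\beta,\theta}(s,t)^{\beta-\theta}.
\end{align}
For a path $h$ we use these symbols with $f_{u,v}=|h_v-h_u|$.
\end{enumerate}

\subsection{Rough path theory}
We describe a rough path over $\R^d$ by its coordinates, which are indexed by the words $w$ in the letters $1,\dots,d$ of length $|w|\le N$.

\begin{definition}
A \emph{rough path} is a family $\X=(X^w_{s,t})$ with $X^\emptyset=1$ which satisfies Chen's relation
\[
X^w_{s,t}=\sum_{w=w'w''}X^{w'}_{s,u}X^{w''}_{u,t},\qquad s\le u\le t,
\]
and $[\X]_{\gamma,[0,T]}<\infty$. Here $[\X]$ and $W_{\X}$ refer to $f_{u,v}=\max_{1\le|w|\le N}|X^w_{u,v}|^{1/|w|}$. It is a \emph{$(p,\gamma)$-rough path} if $W_{\X,\gamma,p}(0,T)<\infty$.
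\end{definition}

In place of a sewing lemma we only need Young's inequality for Riemann sums.

\begin{lemma}\label{lem:young}
Let $\varpi$ be a control and let $\Gamma_{a,b}$ be elements of a normed space such that $\|\Gamma_{a,b}+\Gamma_{b,c}-\Gamma_{a,c}\|\le C\varpi(a,c)^\kappa$ for $u\le a<b<c\le v$. Then every partition $\pi$ of $[u,v]$ satisfies
\[
\Big\|\sum_{[a,b]\in\pi}\Gamma_{a,b}-\Gamma_{u,v}\Big\|\lesssim C\varpi(u,v)^\kappa.
\]
\end{lemma}

\begin{proof}
If $\pi$ has $n\ge1$ interior points, one of them has neighbours $a,c$ with $\varpi(a,c)\le2\varpi(u,v)/n$. Removing it changes the sum by at most $C(2\varpi(u,v)/n)^\kappa$. We repeat this and use $\sum_n n^{-\kappa}<\infty$.
\end{proof}

\subsection{Rescaled norms}
Given a scale $0<\tau\le\min\{1,T\}$ and $0\le j\le N+1$, we equip $E_{\alpha-j\gamma}$ with
\begin{align}\label{eq:norm}
\|x\|_j:=\inf\Big\{\sum_{m=0}^j\tau^{-m\gamma}|x_m|_{\alpha-m\gamma}\ :\ x=\sum_{m=0}^jx_m,\ x_m\in E_{\alpha-m\gamma}\Big\}.
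\end{align}
These norms decrease in $j$, and
\begin{align}\label{eq:equiv}
\|x\|_0=|x|_\alpha,\qquad|x|_{\alpha-j\gamma}\lesssim\|x\|_j\le\tau^{-j\gamma}|x|_{\alpha-j\gamma}.
\end{align}
To bound a linear operator in terms of $\|x\|_j$, it suffices to bound it on the vectors with $|x|_{\alpha-m\gamma}\le\tau^{m\gamma}$ for some $m\le j$. We call such a vector an \emph{$m$-atom}.

\begin{lemma}\label{lem:U}
Let $0<v-u\le\tau$, $r:=(\frac{v-u}{\tau})^\gamma$ and $0\le i\le j\le N+1$. Then
\begin{align}
\|U_{v,u}x\|_i&\lesssim r^{i-j}\|x\|_j,\label{eq:smooth}\\
\|(U_{v,u}-\Id)x\|_j&\lesssim r^{j-i}\|x\|_i\qquad\text{if }j-i\le N.\label{eq:approx}
\end{align}
\end{lemma}

\begin{proof}
Let $x$ be an $m$-atom. For \eqref{eq:smooth} we have $m\le j$ and put $l:=\min\{i,m\}$. By \eqref{eq:U},
\[
\|U_{v,u}x\|_i\le\tau^{-l\gamma}|U_{v,u}x|_{\alpha-l\gamma}\lesssim r^{l-m}\le r^{i-j}.
\]
For \eqref{eq:approx} we have $m\le i$ and put $l:=m+j-i\le j$. Since $(j-i)\gamma<1$, \eqref{eq:U} gives $\tau^{-l\gamma}|(U_{v,u}-\Id)x|_{\alpha-l\gamma}\lesssim r^{j-i}$.
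\end{proof}

\section{Solutions and a priori bounds}\label{sec:sol}

In this section $\X$ is a fixed rough path. Of the drift we only use its linear growth.

\begin{assumption}\label{ass:coeff}
\begin{enumerate}
\item For some $\delta\in[0,1)$, the map $F:[0,T]\times E_\alpha\to E_{\alpha-\delta}$ satisfies $|F(t,x)|_{\alpha-\delta}\lesssim1+|x|_\alpha$.
\item The components $G^1_t,\dots,G^d_t$ of $G(t,\cdot)$ are linear, and for $1\le l\le d$ and $s\le t$
\[
|G^l_tx|_{\alpha-j\gamma-\sigma}\lesssim|x|_{\alpha-j\gamma}\quad(0\le j\le N),\qquad
|(G^l_t-G^l_s)x|_{\alpha-\sigma}\lesssim(t-s)^{N\gamma}|x|_\alpha.
\]
\end{enumerate}
\end{assumption}

For a word $w=w_1\dots w_k$ let $G^w_t:=G^{w_k}_t\cdots G^{w_1}_t$, with $G_t^\emptyset:=\Id$. In the rescaled norms each letter costs one index and one factor $\tau^{-\sigma}$.

\begin{lemma}\label{lem:G}
Let $u,v,r$ be as in Lemma~\ref{lem:U} and $1\le|w|=k\le N$. Then, for all $t\in[0,T]$,
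\begin{align}
\|G^w_tx\|_{j+k}&\lesssim\tau^{-k\sigma}\|x\|_j\qquad\text{if }0\le j\le N+1-k,\label{eq:G}\\
\|(G^w_v-U_{v,u}G^w_u)x\|_{N+1}&\lesssim\tau^{-k\sigma}r^{N+1-k}\|x\|_0.\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
For $0\le m\le N$, the decomposition $z=U_{\tau,0}z+(\Id-U_{\tau,0})z\in E_{\alpha-m\gamma}+E_{\alpha-(m+1)\gamma}$ and \eqref{eq:U} show that
\[
\|z\|_{m+1}\lesssim\tau^{-m\gamma-\sigma}|z|_{\alpha-m\gamma-\sigma}.
\]
Taking $z=G^l_tx$ with an $m$-atom $x$ proves \eqref{eq:G} for $k=1$, and the general case follows by iteration. Taking $m=0$ gives $\|(G^l_v-G^l_u)x\|_1\lesssim\tau^{-\sigma}r^N\|x\|_0$, because $\tau\le1$. We apply this bound to $U_{v,u}x$, and \eqref{eq:G} to $(\Id-U_{v,u})x$. By Lemma~\ref{lem:U} we obtain, for $0\le i\le j\le N$,
\begin{align}\label{eq:Gdiff}
\|(G^l_v-G^l_u)x\|_{j+1}\lesssim\tau^{-\sigma}(r^{N-i}+r^{j-i})\|x\|_i\lesssim\tau^{-\sigma}r^{j-i}\|x\|_i.
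\end{align}
Now write
\[
G^w_v-U_{v,u}G^w_u=(\Id-U_{v,u})G^w_u+\sum_{i=0}^{k-1}G_v^{w_{i+2}\dots w_k}\big(G_v^{w_{i+1}}-G_u^{w_{i+1}}\big)G_u^{w_1\dots w_i}.
\]
The first term obeys \eqref{eq:comm} by \eqref{eq:G} and \eqref{eq:approx}. So does the $i$-th summand, by \eqref{eq:G} for the outer factors and \eqref{eq:Gdiff} with $j=i+N+1-k$ for the middle one.
\end{proof}

For a path $y:[0,T]\to E_\alpha$ we introduce the terms of its expansion, the remainders and the local approximation of the rough integral:
\[
B^k_{u,v}:=\sum_{|w|=k}X^w_{u,v}G^w_uy_u,\qquad
R^j_{u,v}:=y_v-\sum_{k=0}^{j-1}B^k_{u,v},\qquad
\Xi_{u,v}:=\sum_{k=1}^NB^k_{u,v}.
\]

\begin{definition}\label{def:sol}
A bounded path $y:[0,T]\to E_\alpha$ is a \emph{solution} of \eqref{eq:main} if it has the following properties.
\begin{enumerate}
\item There is a control $\varpi_y$ with $|R^j_{u,v}|_{\alpha-j\gamma}\le\varpi_y(u,v)^{j\gamma}$ for $1\le j\le N$ and $u<v$.
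\item For all $s<t$,
\begin{align}\label{eq:mild}
y_t=U_{t,s}y_s+D_{s,t}+\cI_{s,t},
\end{align}
where
\[
D_{s,t}:=\int_s^tU_{t,u}F(u,y_u)\,\dd u,\qquad\cI_{s,t}:=\lim_\pi\sum_{[u,v]\in\pi}U_{t,u}\Xi_{u,v},
\]
and the limit is taken in $E_{\alpha-\kappa}$ along the dyadic partitions of $[s,t]$.
\end{enumerate}
\end{definition}

\begin{remark}
This retains only part of the requirements of \cite[Definitions 3.7 and 3.9]{BGV25}, so the solutions considered there are covered. Our $R^j$ is the remainder $\tilde R^{0,j}$ of the controlled path in that paper, and (1) follows from the finiteness of its weighted variation by \eqref{eq:holder}. No bound on $\varpi_y$ will be used.
\end{remark}

The next estimate is the core of the proof. It involves a single scale, and the parameter $p$ plays no role in it.

\begin{proposition}\label{prop:scale}
Under Assumption~\ref{ass:coeff} there is $\eta_0\in(0,1)$, independent of $\X$, with the following property. Let $y$ be a solution and let $[s,t]\subseteq[0,T]$ have length $\tau\in(0,1]$. Put
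\[
\eta:=\tau^{-\sigma}[\X]_{\gamma,[s,t]},\qquad M:=1+\sup_{u\in[s,t]}|y_u|_\alpha.
\]
If $\eta\le\eta_0$, then $\|\cI_{s,t}\|_{N+1}\lesssim\eta M$, where the norm is taken at the scale $\tau$.
\end{proposition}

\begin{proof}
For $s\le u<v\le t$ we define, with the convention $0/0=0$,
\[
\varpi(u,v):=\frac13\Big(\frac{v-u}{\tau}+\frac{W_{\X,\gamma,0}(u,v)}{W_{\X,\gamma,0}(s,t)}+\frac{\varpi_y(u,v)}{\varpi_y(s,t)}\Big),
\qquad r_{u,v}:=\varpi(u,v)^\gamma\in(0,1].
\]
Then $\varpi$ is a control and $(\frac{v-u}\tau)^\gamma\lesssim r_{u,v}$, so \eqref{eq:approx} and \eqref{eq:comm} remain true with $r_{u,v}$ in place of $r$. The second term of $\varpi$ and \eqref{eq:G} give
\begin{align}\label{eq:B}
|X^w_{u,v}|\lesssim(\tau^\sigma\eta\,r_{u,v})^{|w|},\qquad\|B^k_{u,v}\|_k\lesssim(\eta\,r_{u,v})^kM\quad(0\le k\le N).
\end{align}
The third term and \eqref{eq:equiv} ensure that
\[
K:=\max_{1\le j\le N}\ \sup_{s\le u<v\le t}r_{u,v}^{-j}\|R^j_{u,v}\|_j<\infty.
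\]

\textbf{Step one:} We show that $Q_{u,v}:=\cI_{u,v}-U_{v,u}\Xi_{u,v}$ satisfies
\begin{align}\label{eq:Q}
\|Q_{u,v}\|_{N+1}\lesssim\eta(M+K)\,r_{u,v}^{N+1}.
\end{align}
Let $u\le a<b<c\le v$. Chen's relation and $G_a^{w'w}=G_a^wG_a^{w'}$ yield
\[
\Xi_{a,c}-\Xi_{a,b}=\sum_{1\le|w|\le N}X^w_{b,c}\,G^w_a\big(y_b-R^{N+1-|w|}_{a,b}\big).
\]
Hence $\Gamma_{a,b}:=U_{v,a}\Xi_{a,b}$ satisfies
\[
\Gamma_{a,b}+\Gamma_{b,c}-\Gamma_{a,c}
=U_{v,b}\sum_{1\le|w|\le N}X^w_{b,c}\Big[(G^w_b-U_{b,a}G^w_a)y_b+U_{b,a}G^w_aR^{N+1-|w|}_{a,b}\Big].
\]
The evolution family is bounded for $\|\cdot\|_{N+1}$ by \eqref{eq:smooth}. By Lemma~\ref{lem:G}, the bracket is bounded in this norm by a constant times $\tau^{-|w|\sigma}r_{a,b}^{N+1-|w|}(M+K)$. In view of \eqref{eq:B} the powers of $\tau$ cancel, and the whole expression is bounded by a constant times $\eta(M+K)\varpi(a,c)^\kappa$. Lemma~\ref{lem:young} proves \eqref{eq:Q}.

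\textbf{Step two:} We show that $K\lesssim M+\eta K$. Fix $u<v$ and $1\le j\le N$, and drop the subscripts $u,v$. By definition and by \eqref{eq:mild}, the remainder has the two representations
\[
R^j=y_v-\sum_{k=0}^{j-1}B^k
\qquad\text{and}\qquad
R^j=Q+\sum_{k=j}^NUB^k+\sum_{k=0}^{j-1}(U-\Id)B^k+D.
\]
The operator $J:=U_{\tau\varpi(u,v),0}$ satisfies \eqref{eq:smooth} and \eqref{eq:approx} with exactly $r=r_{u,v}$. We apply $\Id-J$ to the first representation. By \eqref{eq:approx} and \eqref{eq:B},
\[
\|(\Id-J)R^j\|_j\lesssim r^j\|y_v\|_0+\sum_{k=0}^{j-1}r^{j-k}\|B^k\|_k\lesssim r^jM.
\]
We apply $J$ to the second one. By \eqref{eq:smooth} and \eqref{eq:approx},
\[
\|JR^j\|_j\lesssim r^{j-N-1}\|Q\|_{N+1}+\sum_{k=0}^Nr^{j-k}\|B^k\|_k+\|D\|_j\lesssim r^j(M+\eta K).
\]
In the last inequality we used \eqref{eq:Q}, \eqref{eq:B} and
\[
\|D\|_j\le\tau^{-j\gamma}|D|_{\alpha-j\gamma}\lesssim\tau^{-j\gamma}(v-u)^{1-\max\{0,\delta-j\gamma\}}M\le\Big(\frac{v-u}\tau\Big)^{j\gamma}M.
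\]
Adding the two bounds proves the claim.

Since $K$ is finite, we conclude that $K\lesssim M$ if $\eta_0$ is small enough. Then \eqref{eq:B} and \eqref{eq:Q} show that $\cI_{s,t}=U_{t,s}\Xi_{s,t}+Q_{s,t}$ satisfies $\|\cI_{s,t}\|_{N+1}\lesssim\eta M$.
\end{proof}

Summing over the scales leads back to $E_\alpha$.

\begin{theorem}\label{thm:apriori}
Under Assumption~\ref{ass:coeff} there are $\varepsilon\in(0,1)$ and $L>1$, independent of $\X$, with the following property. Suppose that $[a,b]\subseteq[0,T]$ and $\Lambda\ge0$ satisfy
\begin{align}\label{eq:small}
[\X]_{\gamma,[s,t]}\le\Lambda(t-s)^p\ \text{ for all }[s,t]\subseteq[a,b],\qquad
\Lambda(b-a)^{p-\sigma}+(b-a)^{1-\delta}\le\varepsilon.
\end{align}
Then every solution obeys $1+\sup_{t\in[a,b]}|y_t|_\alpha\le L(1+|y_a|_\alpha)$.
\end{theorem}

\begin{proof}
Let $\varepsilon\le\eta_0$ and $M:=1+\sup_{t\in[a,b]}|y_t|_\alpha$. Fix $t\in(a,b]$ and put $t_m:=t-2^{-m}(t-a)$. By \eqref{eq:mild} we have $\cI_{s,t}=U_{t,u}\cI_{s,u}+\cI_{u,t}$ for $s<u<t$, and therefore
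\[
\cI_{a,t}=\sum_{m=0}^{n-1}U_{t,t_{m+1}}\cI_{t_m,t_{m+1}}+\cI_{t_n,t}.
\]
Proposition~\ref{prop:scale} applies to every subinterval of $[t_m,t]$, with $\eta\le\varepsilon2^{-m(p-\sigma)}$. In particular $\cI_{t_n,t}\to0$ in $E_{\alpha-\kappa}$, by \eqref{eq:equiv}. Since $t-t_{m+1}=t_{m+1}-t_m$, we may use \eqref{eq:smooth} at this scale with $r=1$ and find
\[
|U_{t,t_{m+1}}\cI_{t_m,t_{m+1}}|_\alpha\lesssim\|\cI_{t_m,t_{m+1}}\|_{N+1}\lesssim\varepsilon2^{-m(p-\sigma)}M.
\]
As $p>\sigma$, these bounds sum to $|\cI_{a,t}|_\alpha\lesssim\varepsilon M$. Moreover $|D_{a,t}|_\alpha\lesssim(b-a)^{1-\delta}M\le\varepsilon M$. Thus \eqref{eq:mild} gives $M\lesssim1+|y_a|_\alpha+\varepsilon M$, and it remains to choose $\varepsilon$ small.
\end{proof}

\section{Gaussian rough paths}\label{sec:gauss}

Let now $X$ be a continuous centered Gaussian process in $\R^d$ with independent components. We denote its abstract Wiener space by $(\mathcal W,\cH,\mu)$ and the unit ball of $\cH$ by $\mathcal K$. The following conditions are contained in \cite[Assumption 4.1]{BGV25}.

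\begin{assumption}\label{ass:gauss}
\begin{enumerate}
\item The lift $\X$ of $X$ is almost surely a weakly geometric $(p,\gamma)$-rough path.
\item For some $\gamma'>1-\gamma$ we have $W_{h,\gamma',p}(0,T)\lesssim|h|_\cH^{1/(\gamma'-p)}$ for all $h\in\cH$.
\end{enumerate}
\end{assumption}

We write $T_h\X$ for the translation of $\X$ by $h$, whose mixed iterated integrals are Young integrals. The lift is understood to be the natural one. This matters only for item (1) below, on which \cite{BGV25} relies in the same way.

\begin{theorem}\label{thm:classical}
Under Assumption~\ref{ass:gauss} the following statements hold.
\begin{enumerate}
\item There is a Borel set $\tilde{\mathcal W}$ of full measure such that $\X(\omega+h)=T_h\X(\omega)$ for all $\omega\in\tilde{\mathcal W}$ and $h\in\cH$.
\item If $\mathbf Y$ is a continuous weakly geometric rough path and $h$ is a continuous path of finite $1/\gamma'$-variation, then
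\[
[T_h\mathbf Y]_{\gamma,[s,t]}\lesssim[\mathbf Y]_{\gamma,[s,t]}+[h]_{\gamma',[s,t]}\qquad\text{for all }s<t.
\]
\item If $\mathcal A$ is a Borel set with $\mu(\mathcal A)\ge\frac12$ and $r>0$, then $\mathcal A+r\mathcal K$ contains a Borel set of measure at least $1-e^{-r^2/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two items are \cite[Lemma 5.4]{CLL13} and \cite[Lemma 3.1]{CLL13} for the variation exponents $1/\gamma<4$ and $1/\gamma'$. The required embedding of $\cH$ follows from \eqref{eq:holder}. (If $\gamma'>1$, then $h$ is constant and both items are trivial.) The third item is Borell's inequality \cite[Theorem 4.3]{Led96}.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $0\le\sigma<p<\gamma$ and let Assumptions~\ref{ass:coeff} and~\ref{ass:gauss} hold. Then there are a random variable $Z\ge0$ and constants $M_1,M_2>0$ with
\[
\mu\{Z>x\}\le M_1\exp\big(-M_2\,x^{2(\gamma'-\sigma)}\big),\qquad x\ge0,
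\]
such that, for almost every $\omega$, every solution of \eqref{eq:main} driven by $\X(\omega)$ satisfies
\[
\sup_{t\in[0,T]}|y_t|_\alpha\le e^{Z(\omega)}(1+|y_0|_\alpha).
\]
In particular, \eqref{eq:tail} holds for every $\rho>0$, with constants depending on $\rho$. If $2(\gamma'-\sigma)>1$, then $S_\rho\in\bigcap_{q\ge1}L^q(\mathcal W)$.
\end{theorem}

\begin{proof}
By \eqref{eq:holder} and Assumption~\ref{ass:gauss}\,(1), we can fix $\lambda$ so large that
\[
\mathcal A:=\big\{\omega\in\tilde{\mathcal W}:\ [\X(\omega)]_{\gamma,[s,t]}\le\lambda(t-s)^p\text{ for all }s<t\big\}
\]
has measure at least $\frac12$. Let $c>0$ and $n\in\N$, and consider $\omega=\omega'+h$ with $\omega'\in\mathcal A$ and $|h|_\cH\le cn^{\gamma'-\sigma}$.

The function $g(t):=W_{h,\gamma',p}(0,t)$ is nondecreasing, and $W_{h,\gamma',p}(s,t)\le g(t)-g(s)$. We cut $[0,T]$ at the points $iT/n$ and $\inf\{t:g(t)\ge ig(T)/n\}$, where $0<i<n$. This produces at most $2n$ intervals $[a,b]$ of length at most $T/n$, and $g$ varies by at most $g(T)/n$ in the interior of each of them. For $a<s<t<b$ we infer from \eqref{eq:holder} and Assumption~\ref{ass:gauss}\,(2) that
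\[
[h]_{\gamma',[s,t]}\le(t-s)^p\big(g(T)/n\big)^{\gamma'-p}\lesssim c\,n^{p-\sigma}(t-s)^p.
\]
Since $h$ is continuous, this extends to $a\le s<t\le b$. By Theorem~\ref{thm:classical}\,(1) and (2), the rough path $\X(\omega)=T_h\X(\omega')$ satisfies the first condition of \eqref{eq:small} on $[a,b]$ with some $\Lambda\lesssim\lambda+cn^{p-\sigma}$. Moreover
\[
\Lambda(b-a)^{p-\sigma}+(b-a)^{1-\delta}\lesssim c+\lambda n^{\sigma-p}+n^{\delta-1}.
\]
We can therefore fix deterministic $c>0$ and $n_0$ such that the second condition of \eqref{eq:small} holds whenever $n\ge n_0$. Applying Theorem~\ref{thm:apriori} to one interval after the other, we obtain
\[
\sup_{t\in[0,T]}|y_t|_\alpha\le L^{2n}(1+|y_0|_\alpha)\qquad\text{if }n\ge n_0\text{ and }\omega\in\mathcal A+cn^{\gamma'-\sigma}\mathcal K.
\]
By Theorem~\ref{thm:classical}\,(3), the last set contains a Borel set $\Omega_n$ whose complement has measure at most $\exp(-\frac{c^2}2n^{2(\gamma'-\sigma)})$. Hence
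\[
Z(\omega):=2\log L\cdot\inf\{n\ge n_0:\omega\in\Omega_n\}
\]
has the asserted properties. The statements about $S_\rho$ follow from $S_\rho\le(1+\rho)e^Z$.
\end{proof}

We close with the two examples announced in the introduction. In both, $d=1$, $\alpha=0$, $F=0$ and $\gamma\in(\frac13,\frac12)$. By H\"older's inequality, Assumption~\ref{ass:gauss}\,(2) holds if $\gamma'\ge\gamma+\frac12$ and $|h_t-h_s|^2\le(t-s)^{2\gamma'-1}\varpi_h(s,t)$ for a control with $\varpi_h(0,T)\lesssim|h|^2_\cH$. This is the case for Brownian motion with $\gamma'=1$. By the Besov embeddings of \cite{FV06}, it is also the case for fractional Brownian motion of Hurst index $H\in(\gamma,\frac12)$ with any $\gamma'\in(\gamma+\frac12,H+\frac12)$.

\begin{remark}\label{rem:sharp}
Let $X$ be a Brownian motion, $E_0=\ell^2$, $Ae_k=-ke_k$ for $k\ge1$ and $G=(-A)^\sigma$. The solution starting from $e_k$ is the geometric Brownian motion $\exp(k^\sigma X_t-kt)e_k$. Thus, for some $C>0$ and all $k\ge1$,
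\[
\mu\{\log S_1\ge kT\}\ge\mu\{X_T\ge2Tk^{1-\sigma}\}\ge\exp\big(-Ck^{2(1-\sigma)}\big).
\]
Since $\gamma'=1$, the exponent in \eqref{eq:tail} is optimal in this example for every $\sigma$. It also follows that no estimate $\mu\{S_1>n\}\le M_1\exp(-M_2n^\theta)$ with $\theta>0$ is possible.
\end{remark}

\begin{remark}\label{rem:range}
The case $j=N$ cannot be dropped from Assumption~\ref{ass:coeff}\,(2). Let $X$ be a fractional Brownian motion with $H\in(\gamma,\frac12)$, and choose $\sigma<\gamma$ with $\gamma-\sigma<1-2H$. On the $k$-th block of $E_0=\ell^2(\N;\R^3)$, $k\ge1$, put
\[
A=-\operatorname{diag}(1,1+k,1),\qquad G(x_1,x_2,x_3)=(0,k^\sigma x_1,k^{-\gamma}x_2).
\]
Then $N=2$, and $G:E_{-j\gamma}\to E_{-j\gamma-\sigma}$ is bounded for $j=0,1$. Let $z_t:=\int_0^te^{-k(t-s)}\,\dd X_s$. The solution starting from $(1,0,0)$ in the $k$-th block has second component $e^{-t}k^\sigma z_t$, so its third component at time $T$ equals
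\[
e^{-T}k^{\sigma-\gamma}\int_0^Tz_t\circ\dd\X_t=e^{-T}k^{\sigma-\gamma}\Big(\frac{z_T^2}2+k\int_0^Tz_t^2\,\dd t\Big).
\]
By self-similarity, for each $t>0$ the quantity $k^{2H}\mathbb Ez_t^2$ converges as $k\to\infty$ to the positive variance of the stationary fractional Ornstein--Uhlenbeck process. The expectation of the third component is therefore at least of order $k^{\sigma-\gamma+1-2H}$, which tends to infinity. Hence the supremum of these solutions, all of which start in the unit ball, is not integrable.
\end{remark}

\begin{thebibliography}{DGHT19}

\bibitem[BG17]{BG17}
I.~Bailleul and M.~Gubinelli.
Unbounded rough drivers.
\emph{Ann. Fac. Sci. Toulouse Math.}, 26:795--830, 2017.

\bibitem[BGS25]{BGS25}
A.~Blessing Neam\c{t}u, M.~Ghani Varzaneh, and T.~Seitz.
A mild rough Gronwall lemma with applications to non-autonomous evolution equations.
arXiv:2503.03628.

\bibitem[BGV25]{BGV25}
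A.~Blessing Neam\c{t}u and M.~Ghani Varzaneh.
An integrable bound for semilinear rough partial differential equations with unbounded diffusion coefficients.
arXiv:2503.04415. Statements and their numbers refer to the arXiv version.

\bibitem[CLL13]{CLL13}
T.~Cass, C.~Litterer, and T.~Lyons.
Integrability and tail estimates for Gaussian rough differential equations.
\emph{Ann. Probab.}, 41:3026--3050, 2013.

\bibitem[Dav08]{Dav08}
A.~M. Davie.
Differential equations driven by rough paths: an approach via discrete approximation.
\emph{Appl. Math. Res. Express}, 2008.

\bibitem[DGHT19]{DGHT19}
A.~Deya, M.~Gubinelli, M.~Hofmanov\'a, and S.~Tindel.
A priori estimates for rough PDEs with application to rough conservation laws.
\emph{J. Funct. Anal.}, 276:3577--3645, 2019.

\bibitem[FO10]{FO10}
P.~Friz and H.~Oberhauser.
A generalized Fernique theorem and applications.
\emph{Proc. Amer. Math. Soc.}, 138:3679--3688, 2010.

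\bibitem[FV06]{FV06}
P.~Friz and N.~Victoir.
A variation embedding theorem and applications.
\emph{J. Funct. Anal.}, 239:631--637, 2006.

\bibitem[GH19]{GH19}
A.~Gerasimovi\v{c}s and M.~Hairer.
H\"ormander's theorem for semilinear SPDEs.
\emph{Electron. J. Probab.}, 24, 2019.

\bibitem[GHN21]{GHN21}
A.~Gerasimovi\v{c}s, A.~Hocquet, and T.~Nilssen.
Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma.
\emph{J. Funct. Anal.}, 281:109200, 2021.

\bibitem[GT10]{GT10}
M.~Gubinelli and S.~Tindel.
Rough evolution equations.
\emph{Ann. Probab.}, 38:1--75, 2010.

\bibitem[GVR25]{GVR25}
M.~Ghani Varzaneh and S.~Riedel.
An integrable bound for rough stochastic partial differential equations with applications to invariant manifolds and stability.
arXiv:2307.01679.

\bibitem[Led96]{Led96}
M.~Ledoux.
Isoperimetry and Gaussian analysis.
In \emph{Lectures on Probability Theory and Statistics}, Lecture Notes in Math. 1648, pages 165--294. Springer, 1996.

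\bibitem[NV26]{NV26}
T.~Nilssen and J.~P. Vean.
Higher order unbounded rough drivers.
arXiv:2609.05353.

\bibitem[You36]{You36}
L.~C. Young.
An inequality of the H\"older type, connected with Stieltjes integration.
\emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}

\end{document}
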